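\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\tP}{\widetilde P}
\newcommand{\tf}{\widetilde f}
\newcommand{\tor}{\mathrm t}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\PXgb}{\overline{P^{g-1}_X}}

\begin{document}

\title[Torelli theorem for abstract theta divisors]{Torelli theorem for abstract theta divisors and for compactified Jacobians of any degree}
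\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in genus at least $3$, the image of a stable curve under the compactified Torelli morphism is determined by its theta divisor, viewed as an abstract scheme. The same holds for ample generalized theta divisors on Oda--Seshadri compactified Jacobians of any degree and any polarization, in any characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problems and results}
The theorem of Torelli recovers a smooth projective curve from its Jacobian and its theta divisor. The Jacobian of a nodal curve has in general many compactifications. One would like to know which of them remember the curve, and how much of their structure is needed.

\medskip\noindent{\it Context.}
Alexeev \cite{Ale} extended the Torelli morphism to $\overline M_g$ by attaching to a stable curve $X$ the semi-abelic pair
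$$\tor(X)=(J(X)\curvearrowright\PXgb,\Theta(X)).$$
Caporaso and Viviani \cite{CV} found the fibers of this morphism: two stable curves without separating nodes have isomorphic pairs exactly when they are C1-equivalent. Their proof uses the group, the variety and the divisor together, and it is specific to degree $g-1$.

Abreu, Pacini and Pagani \cite{APP} have given a second, functorial proof in characteristic zero. They also show that one distinguished component of the pair suffices when the dual graph is Eulerian. Their starting point is again an equivariant isomorphism of pairs in degree $g-1$. For the other compactified Jacobians of Oda and Seshadri \cite{OS}, the closest result in the literature seems to be the Torelli theorem for graphs of Abreu and Pacini \cite{AP}, which concerns posets of quasistable divisors.

\medskip\noindent{\it The main result.}
Theorem~\ref{main} strengthens the theorem of Caporaso and Viviani in two directions at once.

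First, the group and the ambient variety can be forgotten. If $g\geq3$, then
$$\Theta(X)\cong\Theta(X')\ \text{ as schemes}\quad\Longleftrightarrow\quad\tor(X)\cong\tor(X').$$
Second, the degree and the polarization can be arbitrary. One may replace $\Theta(X)$ by any ample divisor, on any Oda--Seshadri compactified Jacobian of $X$, whose class on the abelian part is a multiple of the principal polarization. The compactified Jacobians need not be fine, and no relation is assumed between the choices made for $X$ and for $X'$.

We use the theorem of \cite{CV} as the last step and do not reprove it. The non-classical compactified Jacobians of \cite{FPV} are not considered.

\medskip\noindent{\it Overview of the paper.}
Section~\ref{statesec} contains the statements. It also presents every compactified Jacobian as the quotient of a union of toric bundles by a lattice, through a period homomorphism which does not depend on the polarization.

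The proof then has three parts. A vanishing theorem for the cotangent complex shows that an isomorphism of ample divisors extends to the compactified Jacobians (\ref{vansec}, \ref{extsec}). The gluing along the double locus recovers the periods, but only on pairs of cycles of the dual graph with no common edge (\ref{persec}). An induction on the dual graph shows that these periods already determine $\tor(X)$ (Section~\ref{weaksec}). Section~\ref{lastsec} gives examples showing that the hypotheses are needed.

\subsection{Preliminaries}
The ground field $k$ is algebraically closed, of any characteristic. Curves are projective and nodal. They are connected unless the contrary is stated.

Let $X$ have normalization $\coprod_{v\in V}C_v$ and dual graph $\Gamma=(V,E)$, with a fixed orientation. The node $e$ has a branch $p_e$ on the target of $e$ and a branch $q_e$ on its source. Let $\partial:\R^E\to\R^V$ be the boundary map and $H=H_1(\Gamma,\Z)\subset\Z^E$. Elements of $H$ are called \emph{cycles}, and simple closed paths are called \emph{circuits}. The generalized Jacobian $G=J(X)$, written multiplicatively, is an extension
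$$1\to T=\Hom(H,\Gm)\to G\to A=\prod_vJ(C_v)\to1 .$$
We denote by $\theta$ the product principal polarization of $A$.

The functional $e^*:H\to\Z$, $x\mapsto x_e$, is zero if $e$ is separating and primitive otherwise. Put
$$\Lambda=\{\pm e^*:e\in E\}\smallsetminus\{0\}.$$
We also regard $\ell\in\Lambda$ as a one-parameter subgroup $c\mapsto c^\ell$ of $T$, with image $T_\ell$. Two cycles $x,y$ are \emph{disjoint} if they have no common edge, that is, if $\ell(x)\ell(y)=0$ for all $\ell\in\Lambda$. Primes denote the corresponding objects for a second curve $X'$.

A \emph{polarization} of $X$ is a vector $\mathbf q\in\mathbb Q^V$ with integer sum. Let $I$ be a torsion-free sheaf of rank one with $\chi(I)=\sum\mathbf q_v$. For a subcurve $Y$, let $I_Y$ be the restriction of $I$ modulo torsion, and let $\mathbf q_Y$ be the sum of the $\mathbf q_v$ over the components of $Y$. The sheaf $I$ is \emph{semistable} if $\chi(I_Y)\geq\mathbf q_Y$ for every $Y$. It is \emph{polystable} if moreover equality holds only when $I=I_Y\oplus I_{Y^c}$.

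\begin{fact}\label{OSfact}
The functor of semistable sheaves is corepresented by a projective variety $\overline J_{\mathbf q}(X)$, whose points correspond bijectively to the polystable sheaves \cite{OS}, \cite[\S2.2]{CKV}. This variety is Gorenstein and seminormal \cite[Thm.~B]{CKV}, and $G$ acts on it with reduced stabilizers \cite[Thm.~5.1]{Ale}.
\end{fact}

By a \emph{compactified Jacobian} of $X$ we mean any $\overline J_{\mathbf q}(X)$. For $\mathbf q=0$ one obtains $\PXgb$, and $\Theta(X)$ is the divisor of sheaves with a nonzero section.

If $X$ has no separating nodes, its nodes are partitioned into \emph{C1-sets}: two distinct nodes lie in the same C1-set when normalizing both disconnects $X$. Two such curves are \emph{C1-equivalent} if some isomorphism of their normalizations matches the preimages of their C1-sets bijectively. For disconnected curves one asks this componentwise. For any $X$, let $X^\dagger$ be obtained by normalizing the separating nodes, discarding the connected components of genus zero, and stabilizing the others.

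\begin{fact}[{\cite[\S\S1.2--1.3 and Thm.~2.1.7]{CV}}]\label{CVfact}\
\begin{enumerate}[(i)]
\item $\Theta(X)$ is an ample Cartier divisor with $h^0=1$ which contains no orbit. It induces the polarization $\theta$ on the unique closed orbit, an $A$-torsor.
\item $\tor(X)$ is the product of the $\tor(X_i)$, where $X_i$ runs over the connected components of $X^\dagger$. Each $\Theta(X_i)$ meets each open orbit in an irreducible divisor.
\item Two stable curves of genus at least $2$ without separating nodes have isomorphic pairs if and only if they are C1-equivalent.
\end{enumerate}
\end{fact}

\subsection{First reductions}
To allow separating nodes one must know that the factors in \ref{CVfact}(ii) are intrinsic. This was pointed out in \cite{APP} and proved there in characteristic zero. We give an argument for any characteristic.

\begin{lemma}\label{sep}
$\tor(X)\cong\tor(X')$ if and only if $X^\dagger$ and $X'^\dagger$ are C1-equivalent.
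\end{lemma}

\begin{proof}
Write $\tor(X_i)=(G_i\curvearrowright P_i,\Theta_i)$. If $X_i$ has genus one, it is determined by $G_i$. By Fact~\ref{CVfact} it therefore suffices to recover the factors from their product.

Let $O\subset P_i$ be an open orbit. We claim that $\Theta_i\cap O$ has finite stabilizer. Otherwise its closure, which is $\Theta_i\cap\overline O$, is preserved by a subgroup $G_0$ which is either $\Gm$ or a nonzero abelian variety. The closure of a general $G_0$-orbit in $O$ adds at most two points, and these are general in their $G_i$-orbits. This closure then misses $\Theta_i$, contradicting ampleness.

Consider the irreducible components of $\Theta(X)$ in one open orbit. By the claim, the reduced identity components of their stabilizers are the groups $\prod_{j\neq i}G_j$. These determine the subgroups $G_i$. The slices $P_i\times\{x\}$ are the classes of the equivalence relation generated by lying in the closure of one $G_i$-orbit. On a general slice $\Theta(X)$ cuts out $\Theta_i$.
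\end{proof}

\section{Statement of the main theorem}\label{statesec}

\subsection{Divisors of theta type}
The closed orbits of a compactified Jacobian $P$ are $A$-torsors. Restricting a line bundle to one of them gives a class in the N\'eron--Severi group of $A$. By Lemma~\ref{bundle} below, the class does not depend on the orbit.

\begin{defi}
A line bundle or Cartier divisor on $P$ is \emph{of theta type} if this class is a positive multiple of $\theta$.
\end{defi}

The divisor $\Theta(X)$ is of theta type. So are the generalized theta divisors, defined by the determinant of cohomology of $I\otimes\mathcal E$ for a vector bundle $\mathcal E$ on $X$: their class is $(\operatorname{rk}\mathcal E)\,\theta$.

\begin{thm}\label{main}
Let $X$ and $X'$ be connected nodal curves of genus $g\geq3$. The following are equivalent.
\begin{enumerate}[(i)]
\item $X^\dagger$ and $X'^\dagger$ are C1-equivalent.
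\item $\Theta(X)$ and $\Theta(X')$ are isomorphic $k$-schemes.
\item There are compactified Jacobians $P$ of $X$ and $P'$ of $X'$, and effective ample Cartier divisors $D\subset P$ and $D'\subset P'$ of theta type, such that $D$ and $D'$ are isomorphic $k$-schemes.
\item There are compactified Jacobians $P$ of $X$ and $P'$ of $X'$, and an isomorphism of varieties $P\to P'$ which pulls back some line bundle of theta type to a line bundle of theta type.
\end{enumerate}
Conditions (i) and (iv) are equivalent also for $g=1,2$.
\end{thm}

The passage from (iii) to (iv) holds for arbitrary ample divisors, which may be non-reduced and may contain orbits.

\begin{thm}\label{ext}
Let $P$ and $P'$ be compactified Jacobians of curves of genus $g\geq3$, and let $D\subset P$ and $D'\subset P'$ be effective ample Cartier divisors. Every isomorphism of $k$-schemes $D\to D'$ extends uniquely to an isomorphism $P\to P'$.
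\end{thm}

Both theorems are proved in Section~\ref{proofsec}.

\subsection{Uniformization}\label{unifsec}
The description below is in substance that of \cite[\S13]{OS}; see also \cite{Ale}, \cite{CKV} and \cite{CPS}. We include a proof because we need the gluing exactly, and for all polarizations at once.

Let $P=\overline J_{\mathbf q}(X)$. After tensoring with a line bundle we may assume $\sum\mathbf q_v=0$. The hyperplanes $x_e\in\Z$ cut $\R^E$ into cubes, and they cut the affine space $\Pi=\partial^{-1}(\mathbf q)$ into polytopes. Let $\Delta$ be the resulting complex of closed cells. We call the cells of codimension zero \emph{chambers} and those of codimension one \emph{walls}. The group $H$ acts freely on $\Delta$, with finitely many orbits.

For $\sigma\in\Delta$, let $S_\sigma$ be the set of edges $e$ such that $x_e$ is a constant integer on $\sigma$. Then $\sigma$ spans an affine space parallel to $H_\sigma=H_1(\Gamma\smallsetminus S_\sigma)$. Moreover $H/H_\sigma=H_1(\Gamma_\sigma)$, where $\Gamma_\sigma$ is obtained by contracting the edges not in $S_\sigma$. Let $U_\sigma=\operatorname{Spec}R_\sigma$, where
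\begin{equation}\label{ring}
R_\sigma=\bigoplus_{w\in H}k\,z^w,\qquad
z^wz^{w'}=\begin{cases}z^{w+w'}&\text{if }w_ew'_e\geq0\text{ for all }e\in S_\sigma,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $\sigma\subset\rho$ there is an open immersion $U_\rho\subset U_\sigma$. The function $z^w$ restricts to $0$ if, for some $e\in S_\sigma\smallsetminus S_\rho$, the vector $w$ points strictly to the side of the $e$-th hyperplane opposite to $\rho$. Otherwise it restricts to $z^w$. Let $\sigma_w$ be the cell whose interior is entered from the interior of $\sigma$ in the direction $w$. Then $U_{\sigma_w}$ is the locus $z^w\neq0$ in $U_\sigma$.

The $U_\sigma$ glue to a reduced $T$-scheme $Z$, the union of the projective toric varieties $Z_\sigma$ of the cells. Translation of cells gives an action of $H$ on $Z$, written $\zeta\mapsto\zeta+y$, which commutes with $T$. Put
$$\tP=G\times^TZ,\qquad P_\sigma=G\times^TZ_\sigma .$$
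These are Zariski locally trivial bundles over $A$. Let $O_\sigma$ be the open orbit of $P_\sigma$. If $\sigma$ is a chamber then $U_\sigma=T$, so $O_\sigma$ is \emph{canonically} $G$.

Choose local parameters $s_e$ at $p_e$ and $t_e$ at $q_e$. For $y\in H$, let $u(y)$ be the invertible fractional ideal generated at each node $e$ by $(s_e^{-y_e},t_e^{y_e})$ and equal to $\OO_X$ elsewhere. This defines the \emph{period homomorphism}
$$u:H\to G,$$
which does not involve $\mathbf q$. The image of $u(y)$ in $A$ is the class of $\sum y_e(p_e-q_e)$. We fix signs so that $c^{e^*}\in T$ is the fractional ideal generated by $(c,1)$ at $e$.

\begin{prop}\label{unif}
Let $y\in H$ act on $\tP$ by $[a,\zeta]\mapsto[a\,u(y)^{-1},\zeta+y]$. Then $P$ is $G$-equivariantly isomorphic to $\tP/H$.
\end{prop}

\begin{proof}
At a node with parameters $s,t$, the modules generated by $(cs^{-n},t^n)$, for $c\in k^*$, form a copy of $\Gm$. We label it by the interval $[n,n+1]$. We label by the integer $n$ the module $(s^{1-n})\oplus(t^n)$, which is the limit for $c\to0$; the limit for $c\to\infty$ then has label $n+1$. These modules form a flat family over an infinite chain $\Xi$ of projective lines. We obtain a family of fractional ideals $I_\xi$, for $\xi\in\Xi^E$, with $I_{\xi+y}=I_\xi\otimes u(y)$. The $\Gm^E$-orbits of $\Xi^E$ correspond to the cubes of $\R^E$.

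Fix a line bundle $L$ with $\chi(C_v,L)=\#\{e:p_e\in C_v\}$ for every $v$. Let $I=L\otimes a\otimes I_\xi$, with $a\in G$ and $\xi$ in the orbit of a cube $Q$. Let $Y$ be a subcurve. Then $\chi(L|_Y)$ is the number of edges entering $Y$. In $\chi(I_Y)-\chi(L|_Y)$, an entering edge contributes $\max_Qx_e-1$, a leaving edge contributes $\max_Q(-x_e)$, and an internal edge contributes $0$. Hence
$$\chi(I_Y)=\max_{x\in Q}(\partial x)_Y .$$
The polytope $\partial Q$ is a sum of segments parallel to differences of basis vectors, so it is cut out by its bounds for the partial sums over subsets of $V$. Therefore $I$ is semistable exactly when $Q$ meets $\Pi$, and polystable exactly when the relative interior of $Q$ meets $\Pi$. The cubes of the latter kind correspond to the cells of $\Delta$. Every torsion-free sheaf of rank one with $\chi=0$ arises from some cube. Its non-free locus and its multidegree determine that cube up to $H$.

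The orbits of the cubes containing $\sigma$ form an affine open set $\Xi_\sigma$, whose ring is (\ref{ring}) with $\Z^E$ in place of $H$. So $U_\sigma$ is the quotient of $\Xi_\sigma$ by the torus $\ker(\Gm^E\to T)$. The classifying maps $G\times\Xi_\sigma\to P$ therefore descend and glue to an equivariant morphism $\tP/H\to P$.

The orbit $O_\sigma$ is a torsor under the Jacobian of the normalization of $X$ at $S_\sigma$, so this morphism is bijective. It is an isomorphism on each orbit because stabilizers in $P$ are reduced. The algebraic space $\tP/H$ is reduced, and it is proper because finitely many $P_\sigma$ give a finite cover of it. The morphism is thus finite and bijective, with trivial residue field extensions. Since $P$ is seminormal, it is an isomorphism.
\end{proof}

\subsection{Some properties of the strata}\label{stratasec}
Let $\KK_\tau$ denote the ideal of the toric boundary in $Z_\tau$, and also the corresponding ideal in $P_\tau$. Line bundles on $P$ will be pulled back along the finite maps $P_\tau\to P$ without change of notation.

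\begin{lemma}\label{bundle}
Let $N$ be a line bundle on $P$. Its restrictions to the closed orbits all have the same class $[M]$ in the N\'eron--Severi group of $A$. If $N$ is ample, then $H^i(P_\tau,\KK_\tau\otimes N)=0$ for $i>0$, and
$$h^0(P_\tau,\KK_\tau\otimes N)=h^0(Z_\tau,\KK_\tau\otimes N)\,h^0(A,M).$$
\end{lemma}

\begin{proof}
By the seesaw principle, on $P_\tau$ the bundle $N$ is the product of the pull-back of a line bundle $M$ on $A$ and a bundle induced from a $T$-linearized line bundle on $Z_\tau$. Characters of $T$ induce algebraically trivial bundles on $A$. Hence $N$ has class $[M]$ at every vertex of $\tau$. The first assertion follows because $\Delta$ is connected.

Let $N$ be ample, so that $M$ is ample. The sheaf $\KK_\tau$ is the canonical sheaf of $Z_\tau$, and Kodaira vanishing holds on projective toric varieties in all characteristics \cite{BTLM}. So $\KK_\tau\otimes N$ has no higher direct images on $A$. Its direct image splits, according to $T$-weights, into line bundles of class $[M]$. These have no higher cohomology.
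\end{proof}

A K\"ahler differential is called \emph{torsion} if it vanishes on the smooth locus.

Let $F$ be a wall between the chambers $\sigma^-$ and $\sigma^+$. Let $\ell\in\Lambda$ be its normal, with the sign for which $\ell$ increases towards $\sigma^+$. The open set $O_{\sigma^-}\cup O_F\cup O_{\sigma^+}$ consists of two dual line bundles over $O_F=G/T_\ell$, glued along their zero sections. A local section of $G\to O_F$ gives fiber coordinates $z_+,z_-$ with $z_+z_-=0$. The identification $O_{\sigma^+}=G=O_{\sigma^-}$ reads $z_-=z_+^{-1}$. The torsion differentials form a line bundle on $O_F$, generated by
$$\delta_F=z_-\,dz_+ ,$$
and $\delta_F$ does not depend on the local section. This line bundle is familiar from Friedman's work on d-semistability \cite{Fri}.

\begin{lemma}\label{local}\
\begin{enumerate}[(i)]
\item A cell $\rho\subset F$ of codimension two lies in $n$ chambers, where $n=4$ or $6$. At the generic point of the divisor $P_\rho\subset P_F$, the restrictions to $O_F$ of the torsion differentials of $\tP$ form a free module of rank one. It is generated by $\delta_F$ if $n=4$, and by $\delta_F$ times a local equation of $P_\rho$ if $n=6$.
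\item If $\rho$ has codimension at most two, no nonzero torsion element of weight $w$ in $\Omega_Z(U_\rho)$ is killed by a power of $z^w$.
\item The dualizing sheaf $\omega_P$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
In codimension at most one, torsion occurs only in weights $w\in H_\rho$, for which $z^w$ is a unit. Let $\rho$ have codimension two. The graph $\Gamma_\rho$ has first Betti number $2$, so it has two or three circuits. Its hyperplanes accordingly cut the plane into $n=4$ or $n=6$ unimodular cones. Let $v_i$, for $i\in\Z/n$, be the primitive generators of the rays in cyclic order. Then $R_\rho\cong k[H_\rho]\otimes R$, where
$$R=k[x_i:i\in\Z/n]\big/(x_ix_j:j\neq i,\,i\pm1)$$
and $x_i$ has weight $v_i$. The sum $v_{i-1}+v_{i+1}$ is $0$ if $n=4$ and $v_i$ if $n=6$.

We use the $\Z^n$-grading of $\Omega_R$, as is usual for Stanley--Reisner rings \cite{AC}. In a multidegree supported on a cone there is no torsion. Any other graded piece is spanned by elements $\mu x_i\,dx_j=-\mu x_j\,dx_i$, where $x_ix_j=0$ and $\mu$ is a monomial. Such an element vanishes unless $\mu x_i\neq0$ and $\mu x_j\neq0$. Hence the torsion of $\Omega_R$ is spanned by
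$$x_i^m\,x_{i-1}\,dx_{i+1}\quad(m\geq0),\qquad\text{together with }\ x_i\,dx_{i+3}\ \text{ if }n=6 .$$
The elements of the second kind have weight zero and are supported at the origin. An element of the first kind has weight $mv_i$ if $n=4$ and $(m+1)v_i$ if $n=6$, and no power of $x_i$ kills it. Each nonzero weight occurs at most once in the list, which gives (ii).

Let $F$ be the wall corresponding to $v_i$. After inverting $x_i$, the image of the torsion is the $k[x_i]$-module generated by $x_{i-1}\,dx_{i+1}$. This element is $\pm\delta_F$ if $n=4$ and $\pm x_i\delta_F$ if $n=6$, which gives (i).

An invariant volume form on $G$ defines an $H$-invariant form on the open orbits of $\tP$. Along a wall it is $dz_+/z_+=-dz_-/z_-$ times a volume form of $O_F$. So it generates $\omega_P$ outside codimension two, and hence everywhere, since $P$ is Gorenstein.
\end{proof}

\section{Period equivalence: a second version of the Torelli theorem}\label{weaksec}

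\subsection{Definition of period equivalence}
In this subsection and the next, curves may be disconnected. An isomorphism $\phi:G\to G'$ induces an isomorphism $\alpha:A\to A'$. It also identifies $T$ with $T'$, and hence $H$ with $H'$.

\begin{defi}\label{weak}
We call $\phi$ a \emph{weak period equivalence} if the following hold.
\begin{enumerate}[(a)]
\item $\alpha^*\theta'=\theta$.
\item $\Lambda=\Lambda'$.
\item For every $y\in H$, the element $b(y)=\phi(u(y))\,u'(y)^{-1}$ lies in $T$.
\item The bimultiplicative form $B(y,x)=x(b(y))\in k^*$ equals $1$ whenever $x$ and $y$ are disjoint.
\end{enumerate}
We call $\phi$ a \emph{period equivalence} if moreover $B$ is \emph{diagonal}, meaning that $B(y,x)=\prod_{\ell\in\Lambda}c_\ell^{\ell(x)\ell(y)}$ for some $c_\ell\in k^*$.
\end{defi}

Multiplying $s_e$ by a unit of value $c$ multiplies $u(y)$ by $(c^{-y_e})^{e^*}$, and similarly for $t_e$. So a change of local parameters multiplies $B$ by a diagonal form, and every diagonal form occurs in this way. Both notions are therefore independent of the parameters, and for a period equivalence we can arrange $\phi\circ u=u'$.

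Both notions are also symmetric in $X$ and $X'$. Composing $\phi$ with the inversion of $G'$ changes the identification $H=H'$ by a sign and leaves $B$ unchanged.

\subsection{Weak period equivalence equals period equivalence}

\begin{prop}\label{diag}
Every weak period equivalence is a period equivalence.
\end{prop}

\begin{proof}
We use induction on the rank of $H$. In rank at most one every form is diagonal.

Let $\Gamma_0\subset\Gamma$ be a subgraph and $H_0=H_1(\Gamma_0)$. Normalize $X$ and $X'$ at all nodes whose functional vanishes on $H_0$. By (b), both new curves have cycle group $H_0$. Their Jacobians are the quotients of $G$ and $G'$ by $\Hom(H/H_0,\Gm)$, and $\phi$ induces a weak period equivalence between them with form $B|_{H_0}$. Taking $\Gamma_0=\Gamma$, we may assume that neither curve has separating nodes. By induction,
\begin{equation}\label{ind}
B\text{ is diagonal on }H_1(\Gamma_0)\text{ whenever }b_1(\Gamma_0)<b_1(\Gamma).
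\end{equation}
Isolated vertices do not contribute to $u$, and we ignore them in describing the graphs.

\medskip\noindent{\bf Step 1.} {\it We may assume that $\Gamma$ is a subdivision of a graph $K$ which is either simple and $3$-connected, or a triple edge (two vertices joined by three edges). The same holds for $\Gamma'$.}

If $\Gamma$ has several blocks, $H$ is the direct sum of their cycle groups, and we conclude by (d) and (\ref{ind}). Otherwise $\Gamma$ is a subdivision of a loopless $2$-connected graph $K$ with all valencies at least $3$.

Suppose that $K$ is not of the stated kind. Then it has two parallel edges or a cut of two vertices. In both cases $\Gamma=\Gamma_1\cup\Gamma_2$, where the $\Gamma_i$ are connected, each contains a circuit, and they share exactly two vertices $a_1,a_2$ and no edge. Let $\Gamma_1^+$ be the union of $\Gamma_1$ and a path from $a_1$ to $a_2$ in $\Gamma_2$. Define $\Gamma_2^+$ symmetrically.

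By (\ref{ind}), $B$ is given on $H_1(\Gamma_i^+)$ by constants attached to the edges of $\Gamma_i^+$. For $e\in\Gamma_i$ call this constant $c_e$, and set $B_0(y,x)=\prod_{e\in E}c_e^{x_ey_e}$. Since $H=H_1(\Gamma_1^+)+H_1(\Gamma_2)$, condition (d) shows that $B/B_0$ is trivial when either argument lies in $H_1(\Gamma_1)$. The same holds for $H_1(\Gamma_2)$. Hence
$$(B/B_0)(y,x)=c^{\,m(x)m(y)}$$
for some $c\in k^*$, where $m(x)$ is the net flow of $x$ from $a_1$ to $a_2$ through $\Gamma_1$.

If some edge $e$ separates $a_1$ from $a_2$ in one of the $\Gamma_i$, then $m=\pm e^*$. If not, Menger's theorem gives two edge-disjoint paths from $a_1$ to $a_2$ in each $\Gamma_i$. They form two disjoint circuits with $m=1$, so $c=1$. In both cases $B$ is diagonal. By symmetry the same reduction applies to $\Gamma'$.

\medskip\noindent{\bf Step 2.} {\it We may assume that $K=K'$, compatibly with $H=H'$, and that $\alpha$ matches each component of positive genus with a component lying at the same vertex, or inside the same edge, of $K$.}

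The graphs $K$ and $K'$ are $3$-edge-connected, so their oriented edges correspond bijectively to the elements of $\Lambda=\Lambda'$. The resulting bijection of edges preserves circuits. For simple $3$-connected graphs such a bijection is induced by an isomorphism of graphs, by Whitney's theorem \cite{Whi}. For the triple edge this is clear. The isomorphism may reverse some orientations. The signs are constant along each circuit, and any two edges lie on a circuit, so the signs are all equal. Composing $\phi$ with the inversion if necessary, we make them positive.

A principally polarized abelian variety decomposes uniquely into indecomposable factors. So $\alpha$ maps each nonzero $J(C_v)$ onto some $J(C'_{v'})$. For a circuit $y$, the image of $u(y)$ in $J(C_v)$ is nonzero exactly when $y$ passes through $v$, since it is then the difference of two distinct points. By (c), $v$ and $v'$ lie on the same circuits.

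If $K$ is simple and $3$-connected, deleting a vertex or an edge leaves a $2$-connected graph. So each vertex and each edge is determined by the set of circuits through it, and the claim follows. For the triple edge, only the two vertices can be confused. If they are, we compose $K=K'$ with the automorphism reversing all three edges, and $\phi$ with the inversion.

\medskip
We now split the periods into local contributions. Let $G_v$ be the semiabelian variety of degree zero line bundles on $C_v$ trivialized at the branches of the nodes. Gluing with the trivial bundle on the other components gives a homomorphism $\pi_v:G_v\to G$. We have $u=\prod_vu_v$, where $u_v(y)\in\pi_v(G_v)$ is defined like $u(y)$, with the entries on branches outside $C_v$ replaced by $1$.

\medskip\noindent{\bf Step 3.} {\it The vertices of valency two contribute a diagonal form to $B$.}

Let $v$ lie inside the edge $\ell$ of $K$. Then $u_v(y)$ depends only on $\ell(y)$, and $\pi_v$ maps the torus of $G_v$ onto $T_\ell$. A homomorphism $H\to T_\ell$ which factors through $\ell$ gives a diagonal form. This settles the rational components of valency two, on either curve.

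Let $C_v$ have positive genus, and identify $J(C_v)$ with $J(C'_{v'})$ by $\alpha$. Then $\phi\pi_v$ and $\pi'_{v'}$ induce two homomorphisms $J(C_v)\to G'/T_\ell$ with the same projection to $A'$. They are equal, because an abelian variety has no nontrivial homomorphism to a torus. By (c), it follows that $\phi(u_v(y))\,u'_{v'}(y)^{-1}$ lies in $T_\ell$. It depends only on $\ell(y)$, so it again gives a diagonal form.

\medskip
Let $v$ be a vertex of $K$, of valency $n\geq3$. Let $r_1,\dots,r_n\in C_v$ and $r'_1,\dots,r'_n\in C'_v$ be the corresponding branches. Call $v$ \emph{good} if there is an isomorphism $h:C_v\to C'_v$ with $h(r_i)=r'_i$ for all $i$ which induces $\alpha$ on $J(C_v)$.

If $v$ is good, then $\phi\pi_v=\pi'_vh_*$, since the two maps agree on the tori and on the abelian quotients. Transporting the local parameters by $h$, we get $\phi\circ u_v=u'_v$. So good vertices contribute nothing to $B$, and it remains to prove that all vertices of $K$ are good.

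\medskip\noindent{\bf Step 4.} {\it Vertices of positive genus are good.}

Any two edges at $v$ lie on a circuit, so $\alpha(r_i-r_j)=r'_i-r'_j$ for all $i,j$. In genus one, take the isomorphism $h$ which induces $\alpha$ and sends $r_1$ to $r'_1$.

In higher genus, the classical Torelli theorem \cite[Thm.~12.1]{Mil} gives an isomorphism $h$ with $\alpha=\pm h_*$. We take the sign $+$ if $C_v$ is hyperelliptic, and identify the curves by $h$. If the sign is $-$, the divisors $r_i+r'_i$ and $r_j+r'_j$ are linearly equivalent, hence equal. Then $r_j=r'_i$ for all $j\neq i$, which is impossible for $n\geq3$.

So the sign is $+$, and $r_i+r'_j\sim r_j+r'_i$. Suppose that $r_i\neq r'_i$ for some $i$. For every $j\neq i$ these two divisors are then distinct, so the curve is hyperelliptic and $r'_j$ is conjugate to $r_i$. This is again impossible for $n\geq3$.

\medskip\noindent{\bf Step 5.} {\it Rational vertices are good.}

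This is clear for $n=3$. Let $n\geq4$, so that $K$ is simple and $3$-connected. Choose any four edges at $v$. Their other ends are distinct, and Menger's theorem in the $2$-connected graph $K\smallsetminus v$ joins these ends in pairs by two vertex-disjoint paths. We obtain two circuits meeting only at $v$, say $y$ through $r_1,r_2$ and $x$ through $r_3,r_4$.

By Steps 3 and 4, only the rational vertices of $K$ can contribute to $B(y,x)$. Such a vertex contributes only if it lies on both circuits. Therefore
$$1=B(y,x)=x(u_v(y))\big/x(u'_v(y)).$$
Here $x(u_v(y))=(\varphi(r_3)/\varphi(r_4))^{\pm1}$, where $\varphi$ is a function on $C_v$ with divisor $r_1-r_2$. The same formula, with the same sign, holds on $C'_v$. Thus any four of the $r_i$ have the same cross-ratio as the corresponding $r'_i$, and $h$ exists.
\end{proof}

\subsection{From the periods to the theta divisor}

\begin{prop}\label{topair}
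If there is a period equivalence between the connected curves $X$ and $X'$, then $\tor(X)\cong\tor(X')$.
\end{prop}

\begin{proof}
Arrange that $\phi\circ u=u'$, and take $\mathbf q=0$ on both curves. The complex $\Delta$ is then cut out of $H\otimes\R$ by the hyperplanes $\ell\in\Z$, for $\ell\in\Lambda$, and its vertices are the points of $H$. So $Z=Z'$, and Proposition~\ref{unif} gives a $\phi$-equivariant isomorphism $f:P\to P'$.

Put $N=\OO(\Theta(X))$ and $N'=f^*\OO(\Theta(X'))$. Both have $h^0=1$, so it is enough to show that $N'$ is a translate of $N$.

The filtration of $\OO_P$ by the ideals of the skeleta has the $\KK_\tau$, for $\tau\in\Delta/H$, as graded pieces. By Lemma~\ref{bundle},
$$1=h^0(P,N)=\sum_{\tau\in\Delta/H}h^0(Z_\tau,\KK_\tau\otimes N).$$
The vertex already contributes $1$. Hence $N$ has degree one on $Z_\tau\cong\PP^1$ for every one-dimensional cell $\tau$. The same holds for $N'$. So $N'\otimes N^{-1}$ has degree zero on all invariant curves of each toric variety $Z_\sigma$. It is thus trivial on $Z_\sigma$, and on $P_\sigma$ it is a pull-back from $A$. By \ref{weak}(a), we can translate $N$ so that $N'\otimes N^{-1}$ is trivial on the closed orbit. It is then trivial on every $P_\sigma$.

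Let $M$ be any line bundle on $P$ which is trivial on every $P_\sigma$. Its trivializations form a local system of $k^*$-torsors on the contractible complex $\Delta$, so they can be chosen compatibly. By (\ref{ring}), $\OO_{\tP}$ is the inverse limit of the $\OO_{P_\sigma}$, so they glue to a trivialization on $\tP$. The group $H$ acts on this trivialization by a character, and the character determines $M$.

For $t\in T$, the bundle $t^*N\otimes N^{-1}$ is of this kind. Along a one-dimensional cell from $x$ to $x+y$, a trivialization is a lifting of $t$ to $\OO_{\PP^1}(1)$. Its eigenvalues at the two fixed points have ratio $y(t)$. So the character of $t^*N\otimes N^{-1}$ is $y\mapsto y(t)$, up to a fixed sign convention. Every character of $H$ has this form. A further translation by an element of $T$ therefore gives $N\cong N'$.
\end{proof}

\section{Proof of the Main Theorem}\label{proofsec}

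\subsection{A vanishing theorem}\label{vansec}
The next result is of the type of Bott vanishing on toric varieties \cite{BTLM}. Here the torsion of the K\"ahler differentials must also be controlled. We write $\LL_P$ for the cotangent complex.

\begin{prop}\label{van}
Let $P$ be a compactified Jacobian of a curve of genus $g\geq3$, and let $N$ be an ample line bundle on $P$. Then $\Ext^i(\LL_P,N^{-1})=0$ for $i\leq2$.
\end{prop}

A coherent sheaf $\FF$ on $Z$ which is equivariant for $T\times H$ induces a sheaf $\FF_P$ on $P$, and this functor is exact. Call $\FF$ \emph{cellular} if, for all $\sigma\subset\rho$ and $w\in H$, the restriction of weight spaces $\FF(U_\sigma)_w\to\FF(U_\rho)_w$ is
\begin{enumerate}[(A)]
\item bijective when $\rho=\sigma_w$;
\item zero when $z^w\in R_\sigma$ restricts to zero on $U_\rho$.
\end{enumerate}
Kernels, images and cokernels of equivariant maps between cellular sheaves are cellular. The sheaves $\OO_Z$, $\OO_{Z_\tau}$ and $\KK_\tau$ satisfy (A) and (B). Indeed, on $U_\sigma$ the last two are spanned by the $z^w$ with $\sigma_w\subset\tau$ and with $\sigma_w=\tau$ respectively.

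\begin{lemma}\label{cell}
If $\FF$ is cellular and $N$ is ample, then $H^i(P,\FF_P\otimes N)=0$ for $i>0$.
\end{lemma}

\begin{proof}
We use induction on the dimension $n$ of the support of $\FF$. Let $\tau$ be a cell of dimension $n$. Then $\FF(U_\rho)=0$ for every $\rho\supsetneq\tau$, so by (A) all weights of $\FF(U_\tau)$ lie in $H_\tau$. Hence $\FF(U_\tau)=W_\tau\otimes k[H_\tau]$, where $W_\tau=\FF(U_\tau)_0$. By (B), restriction to these charts defines a map
$$\FF\to\bigoplus_{\dim\tau=n}W_\tau\otimes\OO_{Z_\tau}.$$
By (A), its image contains $\FF_0=\bigoplus W_\tau\otimes\KK_\tau$. The kernel, and the image modulo $\FF_0$, are cellular with smaller support. The vanishing for $\FF_0$ is Lemma~\ref{bundle}, because $H$ permutes the cells freely.
\end{proof}

\begin{lemma}\label{omega}
Let $\overline\Omega$ be the quotient of $\Omega_Z$ by the subsheaf of sections supported in codimension at least three. Then $\overline\Omega$ is cellular.
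\end{lemma}

\begin{proof}
The space $\Omega_Z(U_\sigma)_w$ is spanned by the forms $z^{w-x}dz^x$. If $w$ points away from $\rho$ across some hyperplane, then so does $x$ or $w-x$. This proves (B) for $\Omega_Z$ and for $\overline\Omega$. To prove (A), put $\tau=\sigma_w$.

\emph{Injectivity.} Let $\eta\in\Omega_Z(U_\sigma)_w$ vanish in $\overline\Omega(U_\tau)$. We must show that $\eta$ vanishes on $U_\rho$ for every $\rho\supset\sigma$ of codimension at most two. By (B) we may assume that $z^w$ restricts to $z^w\in R_\rho$. Then $\eta|_{U_\rho}$ vanishes where $z^w\neq0$, so a power of $z^w$ kills it. By (B) it also vanishes on the open orbits where $z^w=0$. It is therefore torsion, and it is zero by Lemma~\ref{local}(ii).

\emph{Surjectivity.} Let $E_w=S_\sigma\smallsetminus S_\tau$; this is the support of $w$ in $\Gamma_\sigma$. Call $x\in H$ \emph{small} if $x_e\in\{0,\operatorname{sign}w_e\}$ for all $e\in E_w$. For small $x$, neither $z^x$ nor $z^{w-x}$ restricts to zero on $U_\tau$. So the form $z^{w-x}dz^x$ on $U_\tau$ comes from $U_\sigma$. These forms span $\Omega_Z(U_\tau)_w$ provided that $R_\tau$ is generated by the $z^x$ with $x$ small, together with the inverses of those which are units. We check this.

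Orient $E_w$ by the signs of $w$. Since $w$ is a cycle, each connected component of the subgraph $E_w\subset\Gamma_\sigma$ is strongly connected. Hence its directed circuits generate $H_\tau/H_\sigma$, and $H_\tau$ is generated by small elements. Next, every oriented circuit of $\Gamma_\tau=\Gamma_\sigma/E_w$ lifts to a small element: at each of its vertices, insert a directed simple path of $E_w$. Finally, every cycle of $\Gamma_\tau$ is a sum of oriented circuits without cancellation. So every monomial of $R_\tau$ is a product of small monomials and a unit $z^x$ with $x\in H_\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{van}]
The invariant forms of $A$ give an exact sequence
$$0\to\OO_P^{\dim A}\to\Omega_P\to(\Omega_Z)_P\to0 .$$
The kernel of $(\Omega_Z)_P\to\overline\Omega_P$ has support of dimension at most $g-3$. Since $g-2\geq1$, Lemmas~\ref{cell} and~\ref{omega} give $H^j(P,\Omega_P\otimes N)=0$ for $j\geq g-2$.

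Outside codimension two, $P$ is a reduced local complete intersection. So for $m\geq1$ the sheaf $\mathcal H^{-m}(\LL_P)$ has support of dimension at most $g-2$. Consequently $H^{j+m}(\mathcal H^{-m}(\LL_P)\otimes N)=0$ for $j\geq g-2$. The hypercohomology spectral sequence now gives $\mathbb H^j(\LL_P\otimes N)=0$ for $j\geq g-2$. By Serre duality and Lemma~\ref{local}(iii), this group is dual to $\Ext^{g-j}(\LL_P,N^{-1})$.
\end{proof}

\subsection{Recovering the compactified Jacobian from an ample divisor}\label{extsec}
We extend the isomorphism through the infinitesimal neighborhoods of the divisor, a classical method for smooth varieties (see \cite{Gri}).

\begin{proof}[Proof of Theorem~\ref{ext}]
Let $h:D\to D'$ be an isomorphism. By adjunction and Lemma~\ref{local}(iii), $\OO_D(D)\cong\omega_D$, and likewise for $D'$. Hence $h_*\OO_D(-nD)\cong\OO_{D'}(-nD')$. Apply Proposition~\ref{van} to $\OO(nD')$ and $\OO((n+1)D')$. The long exact sequence gives
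$$\Ext^i_{P'}(\LL_{P'},\OO_{D'}(-nD'))=0\qquad\text{for }i=0,1\text{ and }n\geq1 .$$

Let $D_n\subset P$ be the subscheme $nD$. The ideal of $D_n$ in $D_{n+1}$ is $\OO_D(-nD)$ and has square zero. Suppose that $h$ has been extended to $h_n:D_n\to P'$. By \cite[III.2.2.4]{Ill}, the obstruction to extending it to $D_{n+1}$ lies in the $\Ext^1$ above, and the extensions form a torsor under the $\Ext^0$. So $h$ extends uniquely to every $D_n$.

Each $h_n$ factors through $D'_n$. The same argument applies to $h^{-1}$, and uniqueness shows that $h_n:D_n\to D'_n$ is an isomorphism. The $h_n$ identify the ideals of $D$ and $D'$. They therefore identify the line bundles $\OO_{D_n}(mD)$ and $\OO_{D'_n}(mD')$, compatibly with products and with the canonical sections.

Since $P$ is Cohen--Macaulay of pure dimension at least two, $H^i(P,\OO((m-n)D))=0$ for $i\leq1$ and $n\gg0$. Thus
$$H^0(P,\OO(mD))=\varprojlim_nH^0(D_n,\OO(mD)),$$
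and likewise on $P'$. So the $h_n$ give an isomorphism between the section rings of $D$ and $D'$. Taking Proj gives an isomorphism $P\to P'$ extending $h$.

Two extensions agree on all $D_n$, hence on a neighborhood of $D$. They are equal because $P$ is reduced and $D$ meets every component.
\end{proof}

\subsection{Recovering the periods from the compactified Jacobian}\label{persec}

\begin{prop}\label{periods}
Let $f:P\to P'$ be an isomorphism of varieties between compactified Jacobians of $X$ and $X'$. Then $f$ is equivariant for an isomorphism $\phi:G\to G'$ which satisfies conditions (b), (c) and (d) of Definition~\ref{weak}.
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} {\it The map $f$ lifts to an isomorphism $\tf:\tP\to\tP'$, equivariant for an isomorphism $\psi:H\to H'$.}

An \'etale torsor under a lattice is trivial on each normal variety $P_\sigma$. Its sections over the $P_\sigma$ form a local system on the contractible complex $\Delta$, so the torsor is trivial on $\tP$. Applying this to the pull-back of $\tP'\to P'$ gives $\tf$. The same argument lifts $f^{-1}$, and the composites are deck transformations. This proves the claim.

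The $P_\sigma$ are the intersections of irreducible components of $\tP$. So $\tf$ induces an isomorphism of posets $\Delta\to\Delta'$. For each chamber $\sigma$ it gives an isomorphism of varieties $f_\sigma:G=O_\sigma\to G'$. A morphism of semiabelian varieties is a homomorphism followed by a translation. Thus $f_\sigma=a_\sigma\cdot\phi_\sigma$, with $a_\sigma\in G'$ and $\phi_\sigma$ a group isomorphism, and $\tf$ is $\phi_\sigma$-equivariant on $P_\sigma$.

\medskip\noindent{\bf Step 2.} {\it Let $F,\sigma^\pm,\ell$ be as in \ref{stratasec}, and let $F',\ell'$ be the corresponding wall and normal in $\Delta'$. Then $\phi_{\sigma^\pm}$ sends $\ell$ to $\ell'$, and $f_{\sigma^+}=c_F^{\ell'}\cdot f_{\sigma^-}$ for a constant $c_F\in k^*$.}

The stabilizer of the points of $O_F$ is $T_\ell$. The subgroup $c^\ell$ contracts $O_{\sigma^+}$ onto $O_F$ for $c\to0$, and $O_{\sigma^-}$ for $c\to\infty$. This gives the first assertion.

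It follows that in fiber coordinates $\tf$ is given by $z'_\pm=\beta_\pm z_\pm$, where the $\beta_\pm$ are local units on $O_F$. Put $c_F=\beta_+\beta_-$. Then
$$\tf^*\delta_{F'}=c_F\,\delta_F,$$
so $c_F$ is a well-defined unit on $O_F$. Since the two open orbits are identified by $z_-=z_+^{-1}$, we also have $f_{\sigma^+}=c_F^{\ell'}\cdot f_{\sigma^-}$.

The map $\tf$ preserves torsion differentials and the number of components through each stratum. By Lemma~\ref{local}(i), $c_F$ has neither a zero nor a pole along any boundary divisor of $P_F$. As $P_F$ is normal and projective, $c_F$ is constant.

Any two chambers are joined by a gallery, that is, a sequence of adjacent chambers. So $\phi_\sigma=\phi$ does not depend on $\sigma$, and $f$ is $\phi$-equivariant. Identify $H$ with $H'$ by $\phi$. Every element of $\Lambda$ or $\Lambda'$ is the normal of a wall, so $\Lambda=\Lambda'$. This is (b).

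\medskip\noindent{\bf Step 3.} {\it The isomorphism $\psi$ is the identity.}

Let $n_\ell\geq1$ be the number of $H$-orbits of hyperplanes of $\Delta$ with normal $\pm\ell$. A gallery from $\sigma$ to $\sigma+y$ crosses $n_\ell\,\ell(y)$ walls with this normal, counted with signs. By Step 2 its image has the same count, and the image joins a chamber to its translate by $\psi(y)$. Hence $n_\ell\,\ell=n'_\ell\,\ell\circ\psi$. Both $\ell$ and $\ell\circ\psi$ are primitive, so they are equal. Since $\Lambda$ spans the dual of $H$, the claim follows.

\medskip\noindent{\bf Step 4.} {\it Conditions (c) and (d) hold.}

Evaluate the equivariance of $\tf$ under $y\in H$ at the point $1\in O_\sigma$. This gives $a_{\sigma+y}\,\phi(u(y))^{-1}=a_\sigma\,u'(y)^{-1}$, that is,
$$b(y)=a_{\sigma+y}\,a_\sigma^{-1}.$$
Take the gallery along the segment from a general point of $\sigma$ to its translate by $y$. It crosses only walls with $\ell(y)\neq0$. By Step 2, $b(y)$ lies in the subtorus generated by the $T_\ell$ with $\ell(y)\neq0$. A cycle $x$ disjoint from $y$ is trivial as a character of this subtorus.
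\end{proof}

\subsection{Torelli theorem: end of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{sep} and Fact~\ref{CVfact}(i), condition (i) implies (ii) and (iv), and (ii) implies (iii). For $g\geq3$, Theorem~\ref{ext} shows that (iii) implies (iv).

Assume (iv), in any genus, and let $\phi$ be given by Proposition~\ref{periods}. On a closed orbit the isomorphism is a translate of $\alpha$. Hence $r'\alpha^*\theta'=r\theta$ for some positive integers $r,r'$. Both polarizations are principal, so $\alpha^*\theta'=\theta$. Thus $\phi$ is a weak period equivalence. Propositions~\ref{diag} and~\ref{topair} give $\tor(X)\cong\tor(X')$, and Lemma~\ref{sep} gives (i).
\end{proof}

\section{Injectivity and sharpness}\label{lastsec}

\subsection{Curves determined by one divisor}

\begin{cor}
Let $X$ and $X'$ be stable curves of genus $g\geq3$, and let the dual graph of $X$ be $3$-edge-connected. If one of conditions (ii), (iii), (iv) of Theorem~\ref{main} holds, then $X\cong X'$.
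\end{cor}

\begin{proof}
The curve $X'^\dagger$ is C1-equivalent to $X^\dagger=X$, so it is connected. As $X'$ is stable, it has no separating nodes, and $X'^\dagger=X'$. All C1-sets of $X$ are single nodes, so the isomorphism of the normalizations descends to the curves.
\end{proof}

\subsection{The hypotheses are needed}

\begin{example}
The words ``of theta type'' cannot be omitted from Theorem~\ref{main}. There are non-isomorphic smooth complex curves of genus $3$ with isomorphic unpolarized Jacobians \cite{How}.
\end{example}

\begin{example}
In no genus $g\geq3$ can $\Theta(X)$ be replaced by its normalization. Let $X_0$ be an irreducible rational curve with two nodes, and attach to it at one point a fixed smooth curve $C$ of genus $g-2$. By Fact~\ref{CVfact}(ii), the normalization of the theta divisor is
$$\bigl(\PP^1\times J(C)\bigr)\ \sqcup\ \bigl(\PP^1\times\PP^1\times\Theta(C)\bigr).$$
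This does not depend on $X_0$, whereas the C1-equivalence class varies with the cross-ratio of the four branches.
\end{example}

\begin{example}
Theorem~\ref{ext} fails for $g=2$. Let $P=E_1\times E_2$ be the Jacobian of two elliptic curves meeting at a point. For distinct $a,b\in E_1$, the divisor
$$D=(E_1\times\{0\})+(\{a\}\times E_2)+(\{b\}\times E_2)$$
is ample. It has an automorphism which is $-1$ on the last component and the identity on the first two. An automorphism of $P$ fixing the first two components pointwise is the identity, so this one does not extend.
\end{example}

\end{document}
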